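\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Decaying and oscillating potentials]{Discrete Schr\"odinger operators with decaying and oscillating potentials: almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
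For the half-line discrete Schr\"odinger operator with potential $\lambda n^{-\alpha}\cos(\pi\omega n^\beta)$, Frank and Larson proved that the spectrum in $(-2,2)$ is purely absolutely continuous if $1<\beta<2\alpha$. We obtain the same conclusion for all $\alpha>1/2$, the threshold of the random model, for every $\beta\geq2$ and almost every $\omega$, and also for almost every pair $(\omega,\beta)$ with $\beta\geq4/3$. For almost every pair with $1<\beta<4/3$ the condition $\alpha>0.523$ suffices. An explicit embedded eigenvalue shows that exceptional frequencies do occur.
\end{abstract}

\maketitle

\section{Introduction}

For a real potential $V$ and a boundary condition $\mu\in\R$, let $H^\mu_V$ act in $\ell^2(\Z_+)$ by
\[
 (H^\mu_V\psi)_n=\psi_{n+1}+\psi_{n-1}+V(n)\psi_n\,,\quad n\geq1\,,\qquad \psi_0=\mu\psi_1\,.
\]
This paper concerns the potentials
\begin{equation}\label{eq:V}
 V(n)=\lambda\frac{\cos(\pi\omega n^\beta)}{n^\alpha}+V_0(n)\,,\qquad V_0\in\ell^1\,.
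\end{equation}
For $\alpha>0$ the essential spectrum is $[-2,2]$, and the problem is to find its type.

If the cosine is replaced by bounded i.i.d.\ random variables with mean zero and a density, the spectrum in $(-2,2)$ is almost surely purely absolutely continuous for $\alpha>1/2$ and pure point for $\alpha<1/2$; see \cite{DSS,KLS}. Frank and Larson \cite{FL} conjectured that \eqref{eq:V} behaves in the same way for most $\omega$ and $\beta$. They proved pure absolute continuity for $1<\beta<2\alpha$ and all $\omega\neq0$, also for finite sums of such potentials with perturbed phases. When $\alpha\leq 1$ their condition excludes all $\beta\geq2$, and it allows $\alpha$ to approach $1/2$ only as $\beta\to1$.

We prove the absolutely continuous half of the conjecture for $\beta\geq4/3$, and outside a thin region for the other $\beta>1$. To describe this region, put
\[
 g(b)=\begin{cases}
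 1+b-\sqrt{1+4b^2}\,, & 0<b\leq 1/2\,,\\
 (1-\sqrt b)^2\,, & 1/2\leq b\leq1\,,\\
 0\,, & b\geq1\,.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Fix $\alpha>1/2$, $\lambda,\mu\in\R$ and a real $V_0\in\ell^1$, and let $V$ be given by \eqref{eq:V}. The spectrum of $H^\mu_V$ in $(-2,2)$ is purely absolutely continuous
\begin{enumerate}
\item for every $\beta>1$ with $2\alpha-1>g(\beta-1)$ and almost every $\omega\in\R$;
\item for almost every pair $(\omega,\beta)$ with $\beta>1$ and $2\alpha-1>\frac13\,g(3\beta-3)$.
\end{enumerate}
In particular, every $\alpha>1/2$ is allowed in \textup{(1)} when $\beta\geq2$, and in \textup{(2)} when $\beta\geq4/3$.
\end{theorem}

Since $g(b)<b$, both conditions are strictly weaker than $\beta<2\alpha$. Since $\max g=1-\sqrt3/2$, part (1) covers all $\beta>1$ once $\alpha>0.567$, and part (2) does so once $\alpha>0.523$. The conjecture for $\alpha>1/2$ remains open in the region
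\begin{equation}\label{eq:open}
 1<\beta<\tfrac43\,,\qquad \tfrac12<\alpha\leq\tfrac12+\tfrac16\,g(3\beta-3)\,,
\end{equation}
and we prove nothing for $\alpha\leq1/2$.

Unlike the theorem of Frank and Larson, Theorem~\ref{thm:main} has an exceptional set of frequencies. The next result shows that this cannot be avoided. It also shows that at $\beta=4/3$ their threshold $\alpha=\beta/2$ is the best possible one if all $\omega$ are admitted.

\begin{theorem}\label{thm:example}
Let $1/2<\alpha<2/3$ and $V(n)=\lambda n^{-\alpha}\cos(\frac{3\pi}{4}n^{4/3})$. For every sufficiently small $\lambda>0$ there is $\mu\in\R$ such that $0$ is an eigenvalue of $H^\mu_V$.
\end{theorem}

Let us recall what else is known about \eqref{eq:V} with $V_0=0$. For $0<\beta<1$ the spectrum in $(-2,2)$ is purely absolutely continuous \cite{Stolz}, and for $\beta=1$ this holds up to finitely many eigenvalues \cite{Lukic}. For $1<\beta<2$ and $\alpha<1-\beta/2$ there is no absolutely continuous spectrum; see \cite{Kruger} and the appendix of \cite{FL}. For $\alpha\geq1$ there is no singular continuous spectrum \cite{Liu}. For $\alpha>1/2$ the absolutely continuous spectrum is $[-2,2]$ by \cite{CK,DK,Remling}, and averaging over $\mu$ as in \cite{SW} removes the singular part in $(-2,2)$ for almost every boundary condition. This says nothing about a prescribed $\mu$, as in Theorem~\ref{thm:main}, and decay alone does not exclude embedded singular spectrum \cite{Naboko}.

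The method of \cite{FL} is to show that all solutions are bounded at all energies in $(-2,2)$. To reach $\alpha>1/2$ in this way one would need square-root cancellation in $\sum_{n\leq M}e^{i(\pi\omega n^\beta+\xi n)}$, uniformly in $\xi$. For $\beta=2$ and almost every $\omega$ this follows from Weyl's inequality, but for other $\beta>1$ we know of no such result. For instance, Erdo\u{g}an and Shakan \cite{ES} obtain the exponent $5/8$ for $\beta=3/2$ and almost every $\omega$, whereas Theorem~\ref{thm:main}~(1) allows $\alpha>0.543$ there.

We ask instead for cancellation only at energies that are typical for the spectral measure. This measure depends on $\omega$, so Fubini's theorem does not apply directly. We use two implications. Cancellation on intervals of a given length limits how fast the spectral measure can move with $\omega$ (Section~\ref{sec:transfer}). If the measure moves slowly, mean value estimates for exponential sums (Section~\ref{sec:sums}) hold at typical energies and give cancellation on longer intervals (Section~\ref{sec:averaging}). The two are iterated in Section~\ref{sec:proof}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

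Several ingredients have precedents. Dyadic splitting of transfer matrices is in the spirit of Christ and Kiselev \cite{CK}. Playing a slowly moving energy against a rapidly moving phase recalls the elimination of the energy by Bourgain and Goldstein \cite{BG}. Part (2) uses the decoupling theorem of Bourgain and Demeter \cite{BD}, iterated over scales in the manner of Pramanik and Seeger \cite{PS}. The arithmetic resonance behind Theorem~\ref{thm:example} is of the kind that appears in \cite{ES,FL2}.

\subsection*{Notation}
We may assume $\omega>0$. The two parts of Theorem~\ref{thm:main} are treated together by means of a parameter $x\in\R^d$:
\[
 d=1:\quad x=\omega\,,\ \ \beta>1\text{ fixed};\qquad\qquad d=2:\quad x=(\omega,\beta)\,,\ \ 1<\beta<2\,.
\]
We let $x$ range over a compact cube $X$ in this parameter domain, and nearby points $x'$ over a fixed compact neighbourhood $X'$ of $X$. We write $\phi_x(n)=\pi\omega n^\beta$, and $H_x$ for the operator. The spectral measure of the cyclic vector $\delta_1$ is $\rho_x$, and $m_x(z)=\int(t-z)^{-1}d\rho_x(t)$. The cube $\{x':|x'-x|_\infty\leq r\}$ is $Q(x,r)$, and $\avg$ denotes a Lebesgue average.

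The letters $M,N,\ell,R$ denote powers of two, and $\Lambda_M=[M,2M)\cap\Z$. A dyadic interval is a set $[j\ell,(j+1)\ell)\cap\Z$. The dyadic subintervals of $I$ of length $\ell$ form the family $\cD_\ell(I)$, and $\cD_\ell=\cD_\ell(\Lambda_M)$. We write $A\lessapprox B$ if, for each $\eps>0$, $A\leq C_\eps M^\eps B$ for all large $M$. Constants may depend on $X'$, on the energy and on the fixed data.

\section{Transfer matrices}\label{sec:transfer}

Fix $E=2\cos k$ with $0<k<\pi$, and put $\Xi=\{0,2k,-2k\}$. For a complex sequence $q$ consider the equation $\psi_{n+1}+\psi_{n-1}+q(n)\psi_n=E\psi_n$. Set
\[
 T=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
 A_n=-T^{-n-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}T^n\,,\qquad
 Y_n=T^{-n}\begin{pmatrix}\psi_n\\ \psi_{n-1}\end{pmatrix}.
\]
The equation becomes $Y_{n+1}=(1+q(n)A_n)Y_n$. The powers of $T$ are bounded, $\det(1+q(n)A_n)=1$, and the entries of $A_n$ are fixed linear combinations of $e^{i\xi n}$, $\xi\in\Xi$. For an interval $I$ let
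\[
 P_I(q)=\prod_{n\in I}(1+q(n)A_n)\,,\qquad L_I(q)=\sum_{n\in I}q(n)A_n\,,
\]
with larger $n$ to the left in the product. For dyadic $I$ let
\[
 \Sigma_I(q)=\sum_{J\subset I\text{ dyadic}}\ \max_{\xi\in\Xi}\,\max_{J'\subset J}\Bigl|\sum_{n\in J'}q(n)e^{i\xi n}\Bigr|^2\,.
\]
Here and below such maxima are taken over subintervals.

\begin{lemma}\label{lem:product}
There is $c=c(k)>0$ such that, if $I$ is dyadic and $\Sigma_I(q)\log(2|I|)\leq c$, then for all intervals $I'\subset I$
\[
 \|P_{I'}(q)-1-L_{I'}(q)\|\lesssim\Sigma_I(q)\,,\qquad \|P_{I'}(q)-1\|\lesssim\Sigma_I(q)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
For dyadic $J$ let $\sigma(J)$ and $e(J)$ be the maxima over $J'\subset J$ of $\|L_{J'}\|$ and $\|P_{J'}-1-L_{J'}\|$, respectively. If $J_1,J_2$ are the halves of $J$, then factoring $P_{J'}$ gives
\[
 e(J)\leq e(J_1)+e(J_2)+\prod_{i=1,2}\bigl(\sigma(J_i)+e(J_i)\bigr)\leq\sum_{i=1,2}\bigl(e(J_i)+e(J_i)^2+\sigma(J_i)^2\bigr)\,.
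\]
Let $e_j$ and $\sigma_j$ be the sums of $e(J)$ and of $\sigma(J)^2$ over $\cD_{2^j}(I)$. Then $e_0=0$, $e_{j+1}\leq e_j+e_j^2+\sigma_j$, and $\Sigma':=\sum_j\sigma_j\lesssim\Sigma_I(q)$. For small $c$ we have $4\Sigma'\log_2|I|\leq1$, and induction gives $e_j\leq2\Sigma'$ for all $j$. Both claims follow.
\end{proof}

We use two standard facts repeatedly. By Duhamel's formula and Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
 \max_{I'\subset I}\|P_{I'}(q)\|\leq C_1\quad\Longrightarrow\quad
 \max_{I'\subset I}\|P_{I'}(q+q_0)\|\leq C_1e^{CC_1\|q_0\|_{\ell^1(I)}}\,.
\end{equation}
By summation by parts, with $\|h\|_{BV(I)}$ the supremum of $|h|$ plus the variation of $h$ on $I$,
\begin{equation}\label{eq:abel}
 \max_{I'\subset I}\Bigl|\sum_{n\in I'}h(n)c_n\Bigr|\leq\|h\|_{BV(I)}\max_{I'\subset I}\Bigl|\sum_{n\in I'}c_n\Bigr|\,.
\end{equation}

For dyadic $I\subset\Lambda_M$ define
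\[
 S_I(x,\xi)=\max_{I'\subset I}\Bigl|\sum_{n\in I'}e^{i(\phi_x(n)+\xi n)}\Bigr|\,,\qquad
 \Sigma_I(x,E)=M^{-2\alpha}\sum_{J\subset I\text{ dyadic}}\max_{\xi\in\Xi}S_J(x,\xi)^2\,.
\]
Since $\Xi=-\Xi$, \eqref{eq:abel} shows that
\begin{equation}\label{eq:Sigma}
 \Sigma_I\bigl(h_+e^{i\phi_x}+h_-e^{-i\phi_x}\bigr)\lesssim\Sigma_I(x,E)\qquad\text{if }\|h_\pm\|_{BV(I)}\lesssim M^{-\alpha}\,.
\end{equation}
For $0\leq\eta<1$ we say that $(x,E)$ has \emph{property $\cP(\eta)$} if there is $\gamma>0$ such that, for all large $M$,
\[
 \Sigma_I(x,E)\leq M^{-\gamma}\qquad\text{for all dyadic }I\subset\Lambda_M\text{ with }|I|\leq M^{1-\eta}\,.
\]
The property becomes weaker as $\eta$ increases. The bound $S_J\leq|J|$ shows that it always holds for $\eta>1-\alpha$. Our goal is $\cP(0)$, for the following reason.

\begin{lemma}\label{lem:bounded}
If $(x,E)$ has property $\cP(0)$, then all solutions of the eigenvalue equation for $H_x$ at energy $E$ are bounded.
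\end{lemma}

\begin{proof}
Let $V_1=V-V_0$. By \eqref{eq:Sigma} and Lemma~\ref{lem:product}, $\|P_I(V_1)-1\|\lesssim M^{-\gamma/2}$ for all $I\subset\Lambda_M$ and large $M$. This is summable over powers of two, so $P_I(V_1)$ is bounded uniformly over all intervals $I\subset\Z_+$. By \eqref{eq:gronwall}, so is $P_I(V)$.
\end{proof}

The weaker properties control the dependence of the spectral measure on $x$. We call $(x,E)$ \emph{$(N,r)$-stable} if
\[
 \im m_x(E+i/N)\leq2\im m_{x'}(E+i/N)\qquad\text{for all }x'\in Q(x,r)\,.
\]
Note that for $y\in[M,2M]$, $x'\in Q(x,r)$, $r\log M\leq1$ and $0\leq j\leq3$,
\begin{equation}\label{eq:phase}
 |\partial_y^j(\phi_{x'}-\phi_x)(y)|\lesssim rM^{\beta-j}\log M\,.
\end{equation}

\begin{proposition}\label{prop:stable}
Suppose that $(x,E)$ has property $\cP(\eta)$ with $0<\eta<1$, and let $s>\beta+\eta$. Then $(x,E)$ is $(N,N^{-s})$-stable for all large $N$.
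\end{proposition}

\begin{proof}
Let $z=E+i/N$ and $x'\in Q(x,N^{-s})$. Put $W=H_{x'}-H_x$, $u=(H_x-z)^{-1}\delta_1$ and $u'=(H_{x'}-z)^{-1}\delta_1$. Then
\[
 m_x(z)-m_{x'}(z)=\sum_nW(n)u_nu_n'\,,\qquad \im m_x(z)=\frac{\|u\|^2}{N}\,,\qquad\im m_{x'}(z)=\frac{\|u'\|^2}{N}\,.
\]
It therefore suffices to prove that, uniformly in $x'$,
\begin{equation}\label{eq:goal}
 \Bigl|\sum_nW(n)u_nu'_n\Bigr|=o(N^{-1})\,\|u\|\,\|u'\|\qquad\text{as }N\to\infty\,.
\end{equation}
Choose $\eps>0$ with
\[
 (1+\eps)(1-\eta)<1\,,\qquad(1+\eps)\beta<s\,,\qquad(1+\eps)(\beta-1+\eta)<s-1\,,
\]
and fix a large power of two $M_0$, independent of $N$.

For $n<M_0$ we have $|W(n)|\lesssim N^{-s}=o(N^{-1})$, which is acceptable. Conjugating $H_x$ by $e^{n/(8N)}$ changes it by at most $1/(2N)$ in norm. This gives the Combes--Thomas bound $|u_n|\lesssim Ne^{-n/(8N)}$, and likewise for $u'$. Since $\|u\|,\|u'\|\gtrsim1$, the terms with $n>N^{1+\eps}$ are acceptable too.

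It remains to treat $\Lambda_M$ for $M_0\leq M\leq N^{1+\eps}$. Split it into dyadic intervals $I$ with $M^{1-\eta}/2<|I|\leq M^{1-\eta}$, so that $|I|\leq N$. Put $t=N^{-s}M^\beta\log M$, which is less than $1$ for large $N$, and
\[
 q_\zeta=V-i/N+\zeta W/t\,,\qquad \zeta\in\mathbb C\,,\ |\zeta|\leq1\,,
\]
where $V$ is the potential of $H_x$. On $I$, the sequences $u$ and $u'$ solve the equation with $q=q_0$ and $q=q_t$, respectively. By \eqref{eq:phase}, $V-V_0+\zeta W/t$ has the form required in \eqref{eq:Sigma}. The rest of $q_\zeta$, namely $V_0-i/N$, is bounded in $\ell^1(I)$. So if $M_0$ is large, $\cP(\eta)$, Lemma~\ref{lem:product} and \eqref{eq:gronwall} give $\|P_{I'}(q_\zeta)\|\lesssim1$ for all $I'\subset I$ and $|\zeta|\leq1$. The inverses obey the same bound, since the determinants are $1$. By the Schwarz lemma, $P=P_I(q_0)$ and $P'=P_I(q_t)$ satisfy $\|P'-P\|\lesssim t$.

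Let $Y,Y'$ be the vectors associated with $u,u'$ at the left endpoint of $I$. The Wronskian $u_nu'_{n-1}-u_{n-1}u'_n$ increases by $W(n)u_nu'_n$ from $n$ to $n+1$. Hence
\[
 \sum_{n\in I}W(n)u_nu'_n=\det(PY,P'Y')-\det(Y,Y')=\det\bigl(PY,(P'-P)Y'\bigr)=O\bigl(t\,|Y|\,|Y'|\bigr)\,.
\]
The bound on the inverses gives $|Y|^2\lesssim|I|^{-1}\sum_{n\in I}(|u_n|^2+|u_{n-1}|^2)$, and similarly for $Y'$. Moreover
\[
 t/|I|\lesssim N^{-s+(1+\eps)(\beta-1+\eta)}\log N=o(N^{-1})\,.
\]
Summing over $I$ and $M$ with the Cauchy--Schwarz inequality proves \eqref{eq:goal}.
\end{proof}

\section{Exponential sum bounds}\label{sec:sums}

The estimates of this section do not involve the spectral measure, and they are uniform in $\xi\in\R$. We need two classical bounds for $\sum_{n\in J}e^{2\pi if(n)}$; see \cite[Lemma~4.19 and Theorem~5.9]{Titchmarsh}. If $f'$ is monotone and $\dist(f',\Z)\geq\Delta$ on the convex hull of $J$, the sum is $O(1/\Delta)$ (Kuzmin--Landau). If $f''\asymp1/D$ there, it is $O(|J|D^{-1/2}+D^{1/2})$ (van der Corput).

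The first lemma holds for every $\omega$ and is close to the estimates of \cite{FL}.

\begin{lemma}\label{lem:vdc}
Let $1<\beta<2$ and $D=M^{2-\beta}$. For dyadic $I\subset\Lambda_M$ and $\ell\leq|I|$,
\[
 \sum_{J\in\cD_\ell(I)}S_J(x,\xi)^2\lesssim(|I|+D)(1+\ell/D)\,.
\]
Consequently $\cP(\eta)$ holds at every $(x,E)$ if $0\leq\eta<1$ and $\eta>\beta/2-\alpha$.
\end{lemma}

\begin{proof}
The function $f(y)=(\phi_x(y)+\xi y)/(2\pi)$ has $f''\asymp1/D$. For $\ell\geq D$ the claim follows from van der Corput's bound. Let $\ell<D$, put $\Gamma=\min\{\ell,D^{1/2}\}$, and let $\Delta_J$ be the minimum of $\dist(f',\Z)$ on the convex hull of $J$. Then $S_J\lesssim\min\{\Gamma,1/\Delta_J\}$. Within the convex hull of $I$, the set where $\dist(f',\Z)\leq t$ consists of $O(1+|I|/D)$ intervals of length $O(tD)$. Thus $\Delta_J\leq t$ for $O((1+|I|/D)(1+tD/\ell))$ of the $J$. Summing over $t=2^j/\Gamma$, $j\geq0$, we get
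\[
 \sum_JS_J^2\lesssim(1+|I|/D)(\Gamma^2+\Gamma D/\ell)\lesssim|I|+D\,.
\]
Finally, for $|I|\leq M^{1-\eta}$, summing over $\ell$ gives $\Sigma_I(x,E)\lessapprox M^{\beta-2\alpha-2\eta}+M^{2-\beta-2\alpha}$.
\end{proof}

We turn to mean values. Put $p=d(d+1)$, so that $p=2$ or $p=6$. For $a\in\R^d$ let $\varphi_a(n)=\sum_{j=1}^da_j(n/M)^j$, and let $S_I(x,\xi,a)$ be defined like $S_I(x,\xi)$ with $\varphi_a$ added to the phase. With $w(a)=(1+|a|)^{-20}$ and $w_R(a)=R^{-d}w(a/R)$, set
\[
 F_{\ell,R}(x,\xi)=\ell^{1-p/2}\sum_{I\in\cD_\ell}\int_{\R^d}S_I(x,\xi,a)^p\,w_R(a)\,da\,.
\]
Square-root cancellation corresponds to $F_{\ell,R}\lessapprox M$. Let $\ell_*=1$ if $d=1$, and let $\ell_*$ be the least power of two with $\ell_*\geq M^{2-\beta}$ if $d=2$. Put $R_*=(M/\ell_*)^d$. In both cases $R_*M^{-\beta}\leq M^{-c}$ for some $c>0$.

We use the decoupling theorem for the parabola \cite[Theorem~1.1]{BD} in the following form. Partition $[1,2]$ into intervals $\theta$ of length $h$, and let $f_\theta\in L^6(\R^2)$ have Fourier support in the $h^2$-neighbourhood of $\{(t,t^2):t\in\theta\}$. Then, for every $\eps>0$,
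\begin{equation}\label{eq:BD}
 \Bigl\|\sum_\theta f_\theta\Bigr\|_6\leq C_\eps h^{-\eps}\Bigl(\sum_\theta\|f_\theta\|_6^2\Bigr)^{1/2}\,.
\end{equation}

\begin{lemma}\label{lem:F}
The following bounds hold.
\begin{enumerate}
\item[(a)] If $|\xi'-\xi|\lesssim R/M$, then $F_{\ell,R}(x,\xi')\lesssim F_{\ell,R}(x,\xi)$.
\item[(b)] $\ell^{1-p/2}\sum_{I\in\cD_\ell}S_I(x,\xi)^p\lesssim F_{\ell,M/\ell}(x,\xi)$.
\item[(c)] If $R\leq R'\lesssim(M/\ell)^{d+1}$, $r\asymp R'M^{-\beta}$ and $r\log M\leq1$, then
\[
 \avg_{x'\in Q(x,r)}F_{\ell,R}(x',\xi)\lessapprox F_{\ell,R'}(x,\xi)\,.
\]
\item[(d)] If $\ell'\leq\ell$ and $R\geq(M/\ell')^d$, then $F_{\ell,R}(x,\xi)\lessapprox F_{\ell',R}(x,\xi)$.
\item[(e)] If $\ell\asymp\ell_*$ and $R\asymp R_*$, then $F_{\ell,R}(x,\xi)\lesssim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $\xi$ by $\xi'$ translates $a_1$ by $O(R)$, which changes $w_R$ by a bounded factor.

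(b) For $|a|\leq M/\ell$, the function $\varphi_a$ has variation $O(1)$ on $I$. By \eqref{eq:abel}, $S_I(x,\xi)\lesssim S_I(x,\xi,a)$ for these $a$.

(c) Fix $I$, with left endpoint $n_I$. The Taylor polynomial of degree $d$ of $\phi_{x'}-\phi_x$ at $n_I$ is a constant plus $\varphi_{v(x')}$ for some $v(x')\in\R^d$. By \eqref{eq:phase}, $|v(x')|\lesssim R'\log M$, and the Taylor remainder has variation $O(R'(\ell/M)^{d+1}\log M)=O(\log M)$ on $I$. So by \eqref{eq:abel},
\[
 S_I(x',\xi,a)\lesssim(\log M)\,S_I(x,\xi,a+v(x'))\,.
\]
The map $v$ is injective, with Jacobian $\asymp M^{d\beta}$ in absolute value. For $d=1$ this is clear, since $v$ is affine. For $d=2$, $v$ is the image of $(M\phi_{x'}'(n_I),M^2\phi_{x'}''(n_I))$ under an affine map of determinant $1/2$. The map
\[
 (\omega,\beta)\mapsto(\phi'(n_I),\phi''(n_I))=\pi\omega\beta n_I^{\beta-1}\bigl(1,(\beta-1)/n_I\bigr)
\]
is injective and has Jacobian $\phi'(n_I)^2/(\omega n_I)\asymp M^{2\beta-3}$, as required.

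Thus, for $x'$ uniformly distributed in $Q(x,r)$, the vector $v(x')$ has a density which is $O(R'^{-d})$ and is supported in a ball of radius $O(R'\log M)$ about $0$. This density is $\lesssim(\log M)^{20}w_{R'}$. Since $w_{R'}*w_R\lesssim w_{R'}$, the claim follows.

(d) Let $s_J(a)=\sum_{n\in J}e^{i(\phi_x(n)+\xi n+\varphi_a(n))}$. Choose a nonzero Schwartz function $\chi\geq0$ with Fourier support in the unit ball, and put $\zeta=w^{1/p}*\chi$, so that $\zeta^p\asymp w$. For $J\in\cD_{\ell'}$, the function $\zeta(a/R)s_J(a)$ has Fourier support within distance $1/R\leq(\ell'/M)^d$ of the points $((n/M)^j)_{j=1}^d$, $n\in J$. If $d=1$, these supports have bounded overlap and we use Plancherel's theorem. If $d=2$, we use \eqref{eq:BD} with $h=\ell'/M$, followed by H\"older's inequality. In either case, for dyadic $I'$ with $\ell'\leq|I'|\leq\ell$,
\[
 \int|s_{I'}|^pw_R\,da\lessapprox(\ell/\ell')^{p/2-1}\sum_{J\in\cD_{\ell'}(I')}\int|s_J|^pw_R\,da\,.
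\]
A subinterval of $I\in\cD_\ell$ is a disjoint union of at most two subintervals of members of $\cD_{\ell'}(I)$ and at most two dyadic intervals of each length between $\ell'$ and $\ell$. Hence
\[
 S_I(x,\xi,a)^p\lessapprox\sum_{J\in\cD_{\ell'}(I)}S_J(x,\xi,a)^p+\sum_{\substack{I'\subset I\text{ dyadic}\\|I'|\geq\ell'}}|s_{I'}(a)|^p\,.
\]
Integrating and summing over $I$ gives (d).

(e) This is trivial for $d=1$. Let $d=2$ and $D=M^{2-\beta}$, so that $\ell\asymp D$ and $M^\beta/R\asymp D$. If $|a|\leq c_0M^\beta$ with $c_0$ small, the full phase has second derivative $\asymp1/D$, and van der Corput's bound gives $S_I(x,\xi,a)\lesssim D^{1/2}$. The remaining $a$ have $w_R$-measure $O(D^{-18})$, and there $S_I\leq\ell$. Hence $F_{\ell,R}\lesssim D^{-2}(M/D)(D^3+D^{-12})\lesssim M$.
\end{proof}

\section{Averaging against the spectral measure}\label{sec:averaging}

The map $x\mapsto\rho_x$ is weakly continuous, so $d\nu(x,E)=dx\,d\rho_x(E)$ defines a Borel measure on $X\times\R$. At stable points, $\nu$ can be compared with Lebesgue measure in $x$. Below, $r$ is always so small that $Q(x,r)\subset X'$ for all $x\in X$.

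\begin{lemma}\label{lem:transfer}
Let $G\geq0$ be continuous on $X'\times\R$, and put
\[
 G^{N,r}(x,E)=\avg_{x'\in Q(x,r)}\ \sup_{|E'-E|\leq1/N}G(x',E')\,.
\]
For every $t>0$, the set of $(N,r)$-stable points at which $G>t\,G^{N,r}$ has $\nu$-measure at most $C/t$, where $C$ depends only on $X'$.
\end{lemma}

\begin{proof}
Cover $X$ by disjoint cubes $Q\subset X'$ of side $r$, and $\R$ by disjoint intervals $U$ of length $1/N$. Let $Z$ be the set in question, and put $G_U(x)=\sup_{E\in U}G(x,E)$. If $(x,E)\in Z\cap(Q\times U)$, then $G_U(x)>2^{-d}t\avg_QG_U$. By Chebyshev's inequality, such $x$ form a set of measure at most $2^d|Q|/t$. For such $(x,E)$ and every $x'\in Q$, stability gives
\[
 \rho_x(U)\leq\frac2N\im m_x(E+i/N)\leq\frac4N\im m_{x'}(E+i/N)\leq12\int_U\im m_{x'}(E'+i/N)\,dE'\,.
\]
In the last step we used that the Poisson kernels at $E+i/N$ and $E'+i/N$ differ by a factor of at most $3$. Averaging over $x'\in Q$, we find
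\[
 \nu(Z\cap(Q\times U))\leq\frac{12\cdot2^d}{t}\int_Q\int_U\im m_{x'}(E'+i/N)\,dE'\,dx'\,.
\]
Now sum over $U$ and $Q$, using $\int_\R\im m_{x'}(E'+i/N)\,dE'=\pi$.
\end{proof}

Extend $k(E)=\arccos(E/2)$ continuously to $\R$, and let $C_0=2+\max_{X'}\beta$. We apply Lemma~\ref{lem:transfer} with $t=(\log M)^6$ to the functions
\[
 G(x,E)=F_{\ell,R}(x,jk(E))\,,\qquad j\in\{0,\pm2\}\,,
\]
for all powers of two $\ell\leq M$ and $R,N,r^{-1}\leq M^{C_0}$. For each $M$ there are $O((\log M)^4)$ choices, and $(\log M)^{-2}$ is summable over powers of two. By the Borel--Cantelli lemma, $\nu$-almost every $(x,E)\in X\times(-2,2)$ has the following property: for all large $M$ and all of these choices,
\begin{equation}\label{eq:typical}
 (x,E)\text{ is }(N,r)\text{-stable}\quad\Longrightarrow\quad G(x,E)\leq(\log M)^6\,G^{N,r}(x,E)\,.
\end{equation}
We call such points \emph{typical}. From here on we argue at a single typical point.

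\begin{proposition}\label{prop:sums}
Let $(x,E)$ be typical and let $s>\beta$. Suppose that $(x,E)$ is $(N,N^{-s})$-stable for all large $N$, and put $\kappa=(s-\beta)/(s-1)$. Then, for $\xi\in\Xi$ and $\ell_*\leq\ell\leq M$,
\[
 \sum_{I\in\cD_\ell}S_I(x,\xi)^p\lessapprox M\ell^{p/2-1}\bigl(1+\ell M^{\kappa-1}\bigr)\,.
\]
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$ with $\kappa+\gamma<1$. We prove the bound for $\ell\leq M^{1-\gamma}$ with an extra factor $M^\gamma$. Longer intervals are unions of $O(M^\gamma)$ intervals of this kind, so for them the bound follows with an extra factor $M^{O(\gamma)}$. This suffices, since $\gamma$ is arbitrary.

Put $B=M/\ell$, so that $M^\gamma\leq B\leq R_*$. Choose powers of two $K$ and $\Theta$ with
\[
 M^{\kappa+\gamma}\leq K<2M^{\kappa+\gamma}\,,\qquad \tfrac12M^{\gamma'}<\Theta\leq M^{\gamma'}\,,\qquad\text{where }\gamma'=\gamma\min\{s-1,1/d\}\,.
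\]
For $B\leq R\leq R_*$ let $\ell_R$ be the least power of two with $(M/\ell_R)^d\leq R$, and set
\[
 \cF_R=F_{\min\{\ell,\ell_R\},R}\,.
\]
Then $\cF_B=F_{\ell,M/\ell}$ and $\cF_{R_*}=F_{\ell_*,R_*}$. By Lemma~\ref{lem:F}~(b), it is enough to show that
\begin{equation}\label{eq:claim}
 \cF_B(x,\xi)\lessapprox M(1+K/B)\,.
\end{equation}

For $R\leq\max\{K,R_*\}$ let $r(R)$ be the largest power of two not exceeding $RM^{-\beta}$, and $N(R)$ the largest one not exceeding $r(R)^{-1/s}$. Then $r(R)\leq M^{-c}$ for some $c>0$. So $N(R)$ tends to infinity with $M$, and $(x,E)$ is $(N(R),r(R))$-stable for large $M$. Also,
\begin{equation}\label{eq:window}
 M/N(R)\leq2M(RM^{-\beta})^{1/s}=2R\,(M^\kappa/R)^{1-1/s}\,.
\end{equation}

\emph{Step 1: one change of scale.} Let $B\leq R\leq R'\leq\min\{\Theta R,R_*\}$. We claim that, for all $y\in Q(x,M^{-c})$ and $\xi'\in\R$,
\begin{equation}\label{eq:step}
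 \avg_{x'\in Q(y,r(R'))}\cF_R(x',\xi')\lessapprox\cF_{R'}(y,\xi')\,,\qquad\cF_{R_*}(y,\xi')\lesssim M\,.
\end{equation}
Note that $M^\beta$ changes only by a bounded factor on $Q(x,M^{-c})$. Since $\Theta\leq R^{1/d}$, we have $R'\leq R^{1+1/d}\lesssim(M/\ell_R)^{d+1}$. So Lemma~\ref{lem:F}~(c) lets us replace $R$ by $R'$. If the length has to be reduced, the new length is $\ell_{R'}$, and Lemma~\ref{lem:F}~(d) applies. The second bound in \eqref{eq:step} is Lemma~\ref{lem:F}~(e).

The iterations below multiply $R$ by $\Theta$ at each step but the last. The number of steps is therefore bounded independently of $M$.

\emph{Step 2: scales above $K$.} We show that
\begin{equation}\label{eq:flat}
 \cF_R(x,\xi)\lessapprox M\qquad\text{for }\max\{B,K\}\leq R\leq R_*\,.
\end{equation}
Let $R'=\min\{\Theta R,R_*\}$. Since $\Theta\leq(R/M^\kappa)^{s-1}$, \eqref{eq:window} gives $M/N(R')\leq2R$. Apply \eqref{eq:typical} with $N=N(R')$ and $r=r(R')$. As $k$ is Lipschitz near $E$, the supremum there involves only $\xi'$ with $|\xi'-\xi|\lesssim R/M$, and Lemma~\ref{lem:F}~(a) removes it. Together with \eqref{eq:step}, this gives
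\[
 \cF_R(x,\xi)\lessapprox\avg_{x'\in Q(x,r(R'))}\cF_R(x',\xi)\lessapprox\cF_{R'}(x,\xi)\,.
\]
Iterating up to $R_*$ proves \eqref{eq:flat}. In particular, \eqref{eq:claim} holds if $B\geq K$.

\emph{Step 3: scales below $K$.} Let $B<K$ and $Q=Q(x,r(K))$. Apply \eqref{eq:typical} with $N=N(K)$ and $r=r(K)$. By \eqref{eq:window}, the supremum involves only $\xi'$ with $|\xi'-\xi|\leq CK/M$. Cover this range by $O(K/B)$ intervals of length $B/M$ and use Lemma~\ref{lem:F}~(a) on each of them. We obtain
\begin{equation}\label{eq:steep}
 \cF_B(x,\xi)\lessapprox\frac KB\ \sup_{|\xi'-\xi|\leq CK/M}\ \avg_{x'\in Q}\cF_B(x',\xi')\,.
\end{equation}
For $f\geq0$ and $r\leq r(K)$ we have $\avg_Qf\leq2^d\avg_{y\in Q}\avg_{Q(y,r)}f$. So iterating \eqref{eq:step} yields
\[
 \avg_{x'\in Q}\cF_B(x',\xi')\lessapprox\avg_{x'\in Q}\cF_{\min\{K,R_*\}}(x',\xi')\,.
\]
If $K\geq R_*$, the right side is $O(M)$ by \eqref{eq:step}. If $K<R_*$, then \eqref{eq:step} with $R=R'=K$, Lemma~\ref{lem:F}~(a) and \eqref{eq:flat} bound it by
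\[
 \avg_{x'\in Q}\cF_K(x',\xi')\lessapprox\cF_K(x,\xi')\lesssim\cF_K(x,\xi)\lessapprox M\,.
\]
Inserting this in \eqref{eq:steep} proves \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\delta=2\alpha-1$, $b=\beta-1$ and $\tau=p/2$. Thus $\tau=1$ if $d=1$, and $\tau=3$ if $d=2$. Let $(x,E)$ be a typical point with $\tau\delta>g(\tau b)$. We show that it has property $\cP(0)$.

Suppose that $\cP(\eta)$ holds for some $\eta\in(0,1)$. By Proposition~\ref{prop:stable}, Proposition~\ref{prop:sums} applies with any $s>\beta+\eta$, and so with $\kappa$ arbitrarily close to $\eta/(b+\eta)$. Let $I\subset\Lambda_M$ be dyadic and $\xi\in\Xi$. For $\ell_*\leq\ell\leq|I|$, H\"older's inequality gives
\[
 \sum_{J\in\cD_\ell(I)}S_J(x,\xi)^2\leq\Bigl(\frac{|I|}{\ell}\Bigr)^{1-1/\tau}\Bigl(\sum_{J\in\cD_\ell}S_J(x,\xi)^p\Bigr)^{1/\tau}\lessapprox M+|I|M^{\kappa/\tau}\,.
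\]
Lengths $\ell<\ell_*$ occur only for $d=2$, and for them Lemma~\ref{lem:vdc} bounds the left side by $O(M)$. Hence
\[
 \Sigma_I(x,E)\lessapprox M^{-\delta}\bigl(1+|I|M^{\kappa/\tau-1}\bigr)\,.
\]
We have shown that, for $\eta\in(0,1)$ and $\eta'\in[0,1)$,
\begin{equation}\label{eq:bootstrap}
 \cP(\eta)\ \Longrightarrow\ \cP(\eta')\qquad\text{if }\ \eta'>\frac{\eta}{\tau(b+\eta)}-\delta\,.
\end{equation}

Let $\eta_*$ be the infimum of those $\eta$ for which $\cP(\eta)$ holds. The trivial bound gives $\eta_*<1/2$. If $\eta_*=0$, then \eqref{eq:bootstrap} with a small $\eta$ gives $\cP(0)$. Suppose that $\eta_*>0$, and put $t=\tau\eta_*$ and $u=\tau b$. Letting $\eta\downarrow\eta_*$ in \eqref{eq:bootstrap}, we find
\[
 \tau\delta\leq h(t)\,,\qquad\text{where }\ h(t)=\frac{t}{u+t}-t\,.
\]
We check that this contradicts $\tau\delta>g(u)$.

If $u\geq1$, then $h\leq0=g(u)$. If $u<1$, then $h$ increases on $[0,\sqrt u-u]$ to its maximum $(1-\sqrt u)^2$. This settles the case $u\geq1/2$. If $u<1/2$, then $\beta<2$, and Lemma~\ref{lem:vdc} gives $\eta_*\leq\beta/2-\alpha$, that is, $\tau\delta\leq u-2t$. Let $t_1>0$ solve $t_1+t_1^2=u^2$. Direct computation shows that $t_1\leq\sqrt u-u$ and $h(t_1)=u-2t_1=g(u)$. So $h(t)\leq g(u)$ if $t\leq t_1$, and $u-2t\leq g(u)$ if $t\geq t_1$. In every case we reach a contradiction, and $\cP(0)$ follows.

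Now exhaust the parameter domain by countably many cubes $X$. For almost every $x$ with $\tau\delta>g(\tau b)$, the point $(x,E)$ is typical for $\rho_x$-almost every $E\in(-2,2)$. By Lemma~\ref{lem:bounded}, all solutions are bounded at these energies. By subordinacy theory \cite{GP,Simon}, the singular part of $\rho_x$ gives no weight to the set of energies at which all solutions are bounded. Hence $\rho_x$ is absolutely continuous on $(-2,2)$.

The case $d=1$ proves part (1), and the case $d=2$ proves part (2) for $\beta<2$. For $\beta\geq2$, part (2) follows from the case $d=1$ by Fubini's theorem, since the set of $(\omega,\beta,E)$ at which $\cP(0)$ fails is Borel. \qed

\begin{remark}
The thresholds $\beta=2$ and $\beta=4/3$ are the values at which the slope $1/(\tau b)$ of the map in \eqref{eq:bootstrap} at $\eta=0$ equals one. In the region \eqref{eq:open} this map has a fixed point at which the iteration stops. We have no reason to think that the conclusion of the theorem fails there.
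\end{remark}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

Take $E=0$, so that $k=\pi/2$ and
\[
 A_n=\begin{pmatrix}0&0\\1&0\end{pmatrix}\ \text{for even }n\,,\qquad
 A_n=\begin{pmatrix}0&-1\\0&0\end{pmatrix}\ \text{for odd }n\,.
\]
Split each $\Lambda_M$ into dyadic intervals $I$ of length $\asymp M^{3/4}$. Let $n_I$ be the left endpoint of $I$, and put $t_I=\lambda|I|n_I^{-\alpha-1/3}$. Then $t_I\lesssim\lambda M^{5/12-\alpha}$. All $o(1)$ terms below refer to $M\to\infty$ and are uniform in $0<\lambda\leq1$.

We use van der Corput's transformation \cite[Theorem~4.9]{Titchmarsh}. If $f''\asymp\lambda_2>0$ and $|f'''|\lesssim\lambda_3$ on $[a,b]$, and $f'(y_l)=l$, then
\begin{align*}
 \sum_{a<n\leq b}e^{2\pi if(n)}&=e^{i\pi/4}\sum_{f'(a)<l\leq f'(b)}\frac{e^{2\pi i(f(y_l)-ly_l)}}{f''(y_l)^{1/2}}\\
 &\quad+O\bigl(\lambda_2^{-1/2}+\log(2+(b-a)\lambda_2)+(b-a)(\lambda_2\lambda_3)^{1/5}\bigr)\,.
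\end{align*}
Apply this on $I$ to $f(y)=\frac38y^{4/3}+\frac\vartheta2y$, where $\vartheta\in\{0,1\}$. The error is $O(M^{1/3}+|I|M^{-7/15})=o(|I|M^{-1/3})$. The stationary points are the cubes $y_l=j^3$ with $j=2l-\vartheta$, and
\[
 f''(y_l)^{-1/2}=\sqrt6\,j\,,\qquad f(y_l)-ly_l=-j^4/8\equiv-\vartheta/8\pmod1\,.
\]
For either parity of $j$, the sum of those $j$ with $j^3\in I$ is $\frac16|I|n_I^{-1/3}(1+o(1))$. Take real parts, and insert the weight $n^{-\alpha}$ by \eqref{eq:abel}, using $S_I\lesssim|I|M^{-1/3}$. This gives
\[
 \sum_{n\in I}V(n)=\Bigl(\frac{\sqrt3}{6}+o(1)\Bigr)t_I\,,\qquad\sum_{n\in I}(-1)^nV(n)=\Bigl(\frac{\sqrt6}{6}+o(1)\Bigr)t_I\,.
\]
By \eqref{eq:Sigma} and Lemma~\ref{lem:vdc}, $\Sigma_I(V)\lesssim t_I^2\log M=o(t_I)$. So Lemma~\ref{lem:product} yields
\[
 P_I(V)=1+t_I(\mathcal B+o(1))\,,\qquad
 \mathcal B=\frac1{12}\begin{pmatrix}0&\sqrt6-\sqrt3\\ \sqrt6+\sqrt3&0\end{pmatrix}.
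\]

The matrix $\mathcal B$ has the real eigenvalues $\pm c$, where $c=\sqrt3/12$. Both components of its eigenvectors $e_\pm$ are nonzero. Write $Y=y_+e_++y_-e_-$, and choose $\eps>0$ so small that no nonzero vector in the cone $\mathcal C=\{|y_+|\leq\eps|y_-|\}$ has a vanishing second component. There is $M_0$, independent of $\lambda$, such that for $M\geq M_0$ the matrix $P_I(V)^{-1}$ maps $\mathcal C$ into itself and multiplies $|y_-|$ on $\mathcal C$ by at least $1+ct_I/2$.

By compactness of the set of directions in $\mathcal C$, there is a nonzero real solution with $Y_{n_I}\in\mathcal C$ for all $n_I\geq M_0$. Its coordinate $|y_-|$ is divided by at least $1+ct_I/2$ across each $I$. The sum of the $t_I$ with $M_0\leq n_I\leq n$ is $\gtrsim\lambda n^{2/3-\alpha}$ for large $n$, and the transfer matrices inside each $I$ are uniformly bounded. Hence
\[
 |\psi_n|\lesssim\exp(-c'\lambda n^{2/3-\alpha})
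\]
for some $c'>0$, and $\psi\in\ell^2$.

Finally, $P_{[1,M_0)}(V)\to1$ as $\lambda\to0$. For small $\lambda$, therefore, the second component of $Y_1=(\psi_0,-\psi_1)^T$ is nonzero. Then $\psi$ is an eigenfunction of $H^\mu_V$ with $\mu=\psi_0/\psi_1$ and eigenvalue $0$. \qed

\begin{thebibliography}{99}

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BG} J.~Bourgain and M.~Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. (2) \textbf{152} (2000), 835--879.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Absolutely continuous spectrum for one-dimensional Schr\"odinger operators with slowly decaying potentials: some optimal results}, J. Amer. Math. Soc. \textbf{11} (1998), 771--797.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

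\bibitem{DSS} F.~Delyon, B.~Simon, and B.~Souillard, \emph{From power pure point to continuous spectrum in disordered systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 283--309.

\bibitem{ES} M.~B. Erdo\u{g}an and G.~Shakan, \emph{Fractal solutions of dispersive partial differential equations on the torus}, arXiv:1803.00674.

\bibitem{FL} R.~L. Frank and S.~Larson, \emph{Discrete Schr\"odinger operators with decaying and oscillating potentials}, St. Petersburg Math. J. \textbf{35} (2024), 233--244; arXiv:2108.05083.

\bibitem{FL2} R.~L. Frank and S.~Larson, \emph{On the spectrum of the Kronig--Penney model in a constant electric field}, arXiv:2104.10256.

\bibitem{GP} D.~J. Gilbert and D.~B. Pearson, \emph{On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators}, J. Math. Anal. Appl. \textbf{128} (1987), 30--56.

\bibitem{KLS} A.~Kiselev, Y.~Last, and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

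\bibitem{Kruger} H.~Kr\"uger, \emph{Schr\"odinger operators with potential $V(n)=n^{-\gamma}\cos(2\pi n^\rho)$}, Contemp. Math., vol.~552, Amer. Math. Soc., Providence, RI, 2011, pp.~109--116.

\bibitem{Liu} W.~Liu, \emph{Absence of singular continuous spectrum for perturbed discrete Schr\"odinger operators}, arXiv:1809.07884.

\bibitem{Lukic} M.~Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011), 485--509.

\bibitem{Naboko} S.~N. Naboko, \emph{Dense point spectra of Schr\"odinger and Dirac operators}, Teoret. Mat. Fiz. \textbf{68} (1986), 18--28.

\bibitem{PS} M.~Pramanik and A.~Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{Remling} C.~Remling, \emph{The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials}, Comm. Math. Phys. \textbf{193} (1998), 151--170.

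\bibitem{Simon} B.~Simon, \emph{Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3361--3369.

\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{Stolz} G.~Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices}, Manuscripta Math. \textbf{84} (1994), 245--260.

\bibitem{Titchmarsh} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., Oxford University Press, New York, 1986.

\end{thebibliography}

\end{document}
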